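\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Heights and tagged particles in the one-dimensional symmetric simple exclusion process with an arbitrary initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imamura, Mallick and Sasamoto expressed the generating function of the height of the symmetric simple exclusion process, at one site and for two-sided Bernoulli initial data, as a Fredholm determinant. We extend their finite time formula to any number of sites and to every product initial measure, including every deterministic configuration. The result is the average of a Fredholm determinant over independent fair signs, with a kernel built explicitly from the eigenvalues of their operators. In their setting the determinant does not depend on the signs; in general we show that the average cannot be dropped. The proof rests on a formula for the transition probabilities of the process as a series of positive terms, each a product of squared Cauchy determinants.
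\end{abstract}

\section{Introduction and results}

\subsection{The exclusion process, its height and its tagged particles}

In the symmetric simple exclusion process (SEP), each bond $(x,x+1)$ of $\Z$ carries a Poisson clock of rate one. When it rings, the occupations $\eta_x,\eta_{x+1}\in\{0,1\}$ are exchanged \cite{Liggett85}. We use the height function of \cite{IMS}: $N(0,t)$ is the net number of jumps from site $1$ to site $0$ up to time $t$, and $N(x,t)-N(x-1,t)=\eta_x(t)$. Label the particles so that $\dots<X_0(0)\le 0<X_1(0)<\cdots$, placing missing particles at $\pm\infty$. Since particles keep their order,
\begin{equation}\label{XN}
X_n(t)\le x\iff N(x,t)\ge n .
\end{equation}

At time zero, site $y$ is occupied with probability $\rho_y\in[0,1]$, independently of the other sites. Nothing is assumed about the sequence $\rho$. All deterministic configurations are included, so any other initial law can be treated by averaging. Expectation for the SEP is written $\langle\cdot\rangle$. For finite sets $X,Y\subset\Z$, the transition probability from $X$ to $Y$ is $P_t(X,Y)$.

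The time $t>0$ is fixed throughout. We write $x_\pm=\max(\pm x,0)$, $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Sequences are identified with diagonal operators, $A_{I,J}$ is the submatrix with rows $I$ and columns $J$, and $\Delta$ is the Vandermonde product. Contour integrals include the factor $1/2\pi i$.

\subsection{The two-sided Bernoulli case and other earlier work}

Suppose that $\rho_y=\rho_-$ for $y\le0$ and $\rho_y=\rho_+$ for $y>0$. Theorem 1.1 of Imamura, Mallick and Sasamoto \cite{IMS}, which extends the case $x=0$ of Derrida and Gerschenfeld \cite{DG1}, states that
\begin{equation}\label{IMS}
\langle e^{\lambda N(x,t)}\rangle=\det(1+\omega K_{x,t})\,
\bigl(1+\rho_+(e^{\lambda}-1)\bigr)^{x_+}\bigl(1+\rho_-(e^{-\lambda}-1)\bigr)^{x_-}.
\end{equation}
Here $\omega=\rho_+(1-\rho_-)(e^\lambda-1)+\rho_-(1-\rho_+)(e^{-\lambda}-1)$, and $K_{x,t}$ acts on a small circle around the origin with kernel
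\[
K_{x,t}(\xi,\xi')=\frac{\xi^{|x|}e^{t(\xi+1/\xi-2)}}{\xi\xi'+1-2\xi'} .
\]
For the same initial condition, B\'enichou and Grabsch \cite{BG} recently computed the finite time correlation between $e^{\lambda N(0,t)}$ and one occupation variable. The corresponding equations of macroscopic fluctuation theory were solved in \cite{MMS}.

Less is known for other initial conditions. Sethuraman and Varadhan \cite{SV} proved large deviation principles with variational rate functions. For deterministic data at half filling there are explicit macroscopic results \cite{DG2,McC}, and McCulloch \cite{McC} lists exact current statistics for deterministic data at other densities as an open problem. The Bethe ansatz expresses $P_t(X,Y)$ for $n$ particles as a sum of $n!$ contour integrals \cite{TW}. This leads to series expansions for general data, but these are not Fredholm expansions. For the totally asymmetric process, by contrast, Fredholm determinants for general data are known \cite{MQR}.

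We extend \eqref{IMS} to all $\rho$ and to the joint law of the heights. Our results are exact identities at finite time. We do not study their long time limit.

\subsection{Exact expression of the generating function}

\subsubsection{The kernel}

Let $p_{y,1}>p_{y,2}>\cdots$ be the nonzero eigenvalues of $K_{y,t}$. For the step initial condition $\rho=1_{\le0}$, let $R_y$ be the number of particles in $(y,\infty)$ at time $t$. By \eqref{IMS},
\begin{equation}\label{Dy}
D_y(\omega):=\langle(1+\omega)^{R_y}\rangle_{\rm step}=(1+\omega)^{y_-}\prod_{k\ge1}(1+\omega p_{y,k}).
\end{equation}
These functions are the only input to our formula. Put
\begin{equation}\label{theta}
\theta_y(z)=\frac{D_{y-1}(-1/z)}{(z-1)D_y(-1/z)},\qquad
b_{y,k}=\Res_{z=p_{y,k}}\theta_y,\qquad
a_{y,j}=-\Res_{z=p_{y-1,j}}\frac1{\theta_y}.
\end{equation}
Let $\epsilon_{y,k}$, $y\in\Z$, $k\in\N$, be independent fair signs, with expectation $\E$. Define a vector $v_y$ and a Cauchy matrix $C_y$ by
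\begin{equation}\label{vC}
v_y(k)=\epsilon_{y,k}\sqrt{b_{y,k}},\qquad
C_y(j,k)=\epsilon_{y,j}\,\epsilon_{y,k}\,\frac{\sqrt{a_{y,j}\,b_{y,k}}}{p_{y-1,j}-p_{y,k}} .
\end{equation}
With $e_k$ the standard basis of $\ell^2(\N)$, set
\begin{equation}\label{V}
V(y,k)=\lim_{L\to\infty}v_y^TC_{y+1}C_{y+2}\cdots C_Le_k .
\end{equation}
Proposition \ref{prop:kernel} below shows that these definitions make sense and that $V:\ell^2(\N)\to\ell^2(\Z)$ is an isometry. It also shows that the symmetric matrix $\Pi=VV^T$ is given by a finite product,
\begin{equation}\label{Pi}
\Pi(y,y')=v_y^TC_{y+1}\cdots C_{y'}(1-p_{y'})v_{y'},\qquad y\le y' .
\end{equation}

\subsubsection{Finite time formula}

Given sites $x_1\le\dots\le x_m$, define commuting orthogonal projections on $\ell^2(\Z)$ by
\[
\Pi_j(y,y')=\sum_{k>x_m-x_j}V(y-x_m,k)\,V(y'-x_m,k).
\]
For $m=1$ this is the translate of \eqref{Pi} by $x_1$.

\begin{theorem}\label{thm:main}
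Let $\rho\in[0,1]^\Z$ be arbitrary, let $\lambda_1,\dots,\lambda_m\in\mathbb C$, and put $\lambda=\sum_j\lambda_j$. Then
\begin{equation}\label{main}
\Bigl\langle e^{\sum_j\lambda_jN(x_j,t)}\Bigr\rangle=\E\,\det(1+\rho\,T)_{\ell^2(\Z)},
\qquad T=e^{-\lambda1_{\le0}}\,e^{\sum_j\lambda_j\Pi_j}-1 .
\end{equation}
The trace norm of $T$ is bounded by a nonrandom constant. If $m=1$ and $\rho$ is two-sided Bernoulli, the determinant is almost surely equal to the right hand side of \eqref{IMS}.
\end{theorem}

The main ingredient is the following formula for the transition probabilities. For finite $I,J\subset\N$ put
\begin{equation}\label{w}
w_y(I,J)=\prod_{k\in I}b_{y,k}\prod_{j\in J}a_{y,j}\;
\frac{\Delta\bigl((p_{y,k})_{k\in I}\bigr)^2\,\Delta\bigl((p_{y-1,j})_{j\in J}\bigr)^2}
{\prod_{k\in I,\,j\in J}(p_{y,k}-p_{y-1,j})^2}.
\end{equation}

\begin{theorem}\label{thm:trans}
Let $X\subset\Z_{\le0}$ and $Y\subset\Z$ be finite sets of the same size, and let $\hat X=\{1-x:x\in X\}$. Then
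\begin{equation}\label{trans}
P_t(X,Y)=\E\,(\det V_{Y,\hat X})^2=\sum_{(J_y)}\ \prod_{y\in\Z}w_y(J_y,J_{y-1}).
\end{equation}
The sum runs over sequences of sets $J_y\subset\N$ with $|J_y|=|Y\cap(-\infty,y]|$ for all $y$ and $J_y=\hat X$ for all large $y$.
\end{theorem}

By translation invariance this covers every finite $X$. The weights $w_y(I,\cdot)$ sum to one over the sets of size $|I|$ or $|I|-1$. So the height profile at time $t$ is, up to a constant, the cardinality of an explicit Markov chain $J_y$ that runs in space from right to left. The initial configuration enters only as the state of this chain at $y=+\infty$.

Theorem \ref{thm:trans} is proved in Sections \ref{sec:discrete} and \ref{sec:limit}. We also need the following facts, proved in Sections \ref{sec:limit} and \ref{sec:proj}.

\begin{proposition}\label{prop:kernel}
\textup{(a)} The eigenvalues $p_{y,k}$ are simple, infinite in number and lie in $(0,1)$, and $\sum_k\sqrt{p_{y,k}}<\infty$. No $p_{y,k}$ equals a $p_{y-1,j}$, and $a_{y,j},b_{y,k}>0$. The map $f\mapsto(v_y^Tf,C_yf)$ is an isometry on $\ell^2(\N)$.

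\textup{(b)} The limit \eqref{V} exists in mean square. Almost surely $V$ is an isometry and \eqref{Pi} holds.

\textup{(c)} Almost surely, for each $y$ there are mutually orthogonal planes $H_k$, $k\in\N$, invariant under $\Pi$ and $1_{\le y}$. On $H_k$ both projections have rank one and $\Tr(1_{>y}\Pi)=p_{y,k}$. On the orthogonal complement of these planes the projections commute, and $\Pi-1_{\le y}$ has the eigenvalues $1$ and $-1$ with multiplicities $y_-$ and $y_+$.
\end{proposition}

\noindent{\it Proof of Theorem \ref{thm:main}.}
By Proposition \ref{prop:kernel}(c), $\Pi-1_{\le y}$ has eigenvalues $\pm\sqrt{p_{y,k}}$ on $H_k$, so its trace norm is $|y|+2\sum_k\sqrt{p_{y,k}}$. Each $\Pi_m-\Pi_j$ is a projection of rank $x_m-x_j$. This gives the bound on $T$.

Put $f(x)=\exp(\sum_j\lambda_j1_{x\le x_j})-1$, which vanishes for $x>x_m$. Put $U(y,x)=V(y-x_m,x_m+1-x)$ for $x\le x_m$, so that $e^{\sum_j\lambda_j\Pi_j}=1+UfU^T$. Start the process from a finite set $Y$. By self-duality, all sites of $X$ are occupied at time $t$ with probability $\sum_{Y'\subset Y}P_t(X,Y')$. Theorem \ref{thm:trans} and the Cauchy--Binet formula give
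\[
\Bigl\langle\prod_x\bigl(1+f(x)\eta_x(t)\bigr)\Bigr\rangle
=\sum_{Y'\subset Y}\sum_{|X|=|Y'|}\E(\det U_{Y',X})^2\prod_{x\in X}f(x)
=\E\det(1+UfU^T)_{Y,Y}.
\]
Here $N(x,t)=\sum_{y\le x}\eta_y(t)-|Y\cap\Z_{\le0}|$, so the left hand side of \eqref{main} equals $\E\det(1+T)_{Y,Y}$. Averaging over $Y$ proves \eqref{main} for finitely supported $\rho$.

For general $\rho$, apply this to $\rho1_{[-L,L]}$ and let $L\to\infty$. On the right, $\rho1_{[-L,L]}T\to\rho T$ in trace norm and the determinants are bounded by $e^{\|T\|_1}$. On the left, given the clocks, $N(x,t)$ depends on finitely many initial occupations, and $|N(x,t)|$ is at most $|x|$ plus the number of rings of the bond $(x,x+1)$. Dominated convergence applies to both sides.

Finally, let $m=1$ and let $\rho$ be two-sided Bernoulli. Translate by $-x$ and use Proposition \ref{prop:kernel}(c) with $y=-x$, noting that $p_{-x,k}=p_{x,k}$. On $H_k$, in a basis diagonalizing $\rho$ as $(\rho_-,\rho_+)$, the matrix $1+T$ has determinant one and diagonal entries $1+(e^{\mp\lambda}-1)p_{x,k}$. Hence $H_k$ contributes the factor $1+\omega p_{x,k}$. The complement of the planes contributes the last two factors of \eqref{IMS}. \qed

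\medskip
\noindent{\it Remark.}
The determinant in \eqref{main} has the form found by Levitov and Lesovik \cite{LL} for free fermions. It is known that the SEP is an average of free fermion evolutions: one can use the permutation generated by the clocks, or the quantum exclusion process \cite{BJ}. In those representations the random matrix is itself the solution of a stochastic evolution. Here it is given in closed form, the spectra of $1_{>y}\Pi1_{>y}$ are not random, and the average over the signs can be carried out, as in \eqref{trans}.

\subsection{The distribution of tagged particles and the role of the signs}

\begin{corollary}
For every $\rho\in[0,1]^\Z$, with $T$ taken at $e^{\lambda_j}=z_j$,
\[
\mathbb P\bigl[X_{n_j}(t)\le x_j,\ 1\le j\le m\bigr]
=\oint_{|z_1|=2}\!\!\cdots\oint_{|z_m|=2}\E\det(1+\rho T)\prod_{j=1}^m\frac{dz_j}{z_j^{n_j}(z_j-1)} .
\]
\end{corollary}

\noindent{\it Proof.} Combine \eqref{XN} and \eqref{main} with $\oint_{|z|=2}z^{N-n}(z-1)^{-1}dz=1_{N\ge n}$. \qed

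\medskip
One may ask whether some nonrandom $T$ would serve in \eqref{main}. The answer is no, at every time and already for one site. The proof is in Appendix \ref{app:nogo}.

\begin{proposition}\label{prop:nogo}
Let $t>0$ and $\lambda\in\mathbb R\setminus\{0\}$. There is no complex matrix $T$, symmetric or not, such that $\langle e^{\lambda N(0,t)}\rangle=\det(1+\rho T)$ for all finitely supported $\rho$.
\end{proposition}

This does not exclude kernels that depend nonlinearly on the initial data, like those of \cite{MQR}.

\section{Cauchy formula for a discrete time exclusion process}\label{sec:discrete}

Fix $\kappa>0$. A \emph{gate} at $y$ exchanges $\eta_y$ and $\eta_{y+1}$ with probability $\kappa/(1+\kappa)$. We apply a finite sequence of independent gates. The allowed sequences are described by an auxiliary deterministic configuration $\sigma$, initially $1_{\le0}$. A gate at $y$ is allowed when $(\sigma_y,\sigma_{y+1})=(1,0)$, and it changes this pair to $(0,1)$. This is the symmetric case of the stochastic six-vertex model \cite{BCG} on a Young diagram. If $n_y$ gates have been applied at $y$, then $\sigma$ has $n_y+y_-$ ones in $(y,\infty)$.

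In this section the symbols $p_{y,k}$, $\theta_y$, $w_y$ and $V$ denote the discrete time analogues of those in the introduction. The formula we prove is an explicit time-dependent matrix product, in the spirit of \cite{SS}. One-particle chains with inverse square weights on interlacing arrays also appear in \cite{GK}.

\subsection{Interlacing polynomials}

To each allowed sequence we attach monic polynomials $\chi_y$ of degree $n_y$. Put
\begin{equation}\label{dtheta}
\theta_y=\frac{\chi_{y-1}}{z^{\sigma_y}(z-1)^{1_{y\ge1}}\chi_y},\qquad
S_y=\frac{\theta_y}{\theta_{y+1}}=z^{\sigma_{y+1}-\sigma_y}(z-1)^{1_{y=0}}\,\frac{\chi_{y-1}\chi_{y+1}}{\chi_y^2}.
\end{equation}
Then $\theta_y\sim1/z$ at infinity. We require, for all $y$:
\begin{itemize}
\item[(A)] The roots $p_{y,1}>\dots>p_{y,n_y}$ of $\chi_y$ are simple and lie in $(0,1)$. The roots of the numerator and of the denominator of $\theta_y$ strictly interlace.
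\item[(B)] The function $z^{-1-\kappa(\sigma_y-\sigma_{y+1})}S_y(z)$ has zero residue at each root of $\chi_y$.
\end{itemize}
Both hold initially, when all $\chi_y=1$. Condition (B) is a system of Bethe equations of Gaudin type, and the update below is an instance of the reproduction procedure of Mukhin and Varchenko \cite{MV}.

\begin{lemma}\label{lem:update}
Assume \textup{(A)} and \textup{(B)}, and suppose that a gate at $y$ is allowed. Let $\beta_0=0$ and let $\beta_1,\dots,\beta_n$ be the roots of $\chi_y$. There are $c_j<0$ such that
\begin{equation}\label{rS}
r(z)=1+\sum_{j=0}^n\frac{c_j}{z-\beta_j}\qquad\text{satisfies}\qquad S_y=r-\frac z\kappa\,r' ,
\end{equation}
and $r>0$ at the roots of $\chi_{y\pm1}$. Apply the gate and replace $\chi_y$ by $z\chi_yr$. Then $\theta_{y+1}$ becomes $r\theta_{y+1}$, $\theta_y$ becomes $\theta_y/r$, and \textup{(A)} and \textup{(B)} still hold.
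\end{lemma}

\noindent{\it Proof.}
By (A), each $\theta$ has positive residues and each $1/\theta$ has negative residues. Therefore
\[
S_y=1+\sum_{j=0}^n\frac{s_j}{z-\beta_j}-\sum_{j=1}^n\frac{m_j}{(z-\beta_j)^2}
\]
with $m_j>0$. Also $s_0<0$, because all poles of $\theta_{y+1}$ are positive and so $\theta_{y+1}(0)<0$. Condition (B) says that $s_j=-(1+\kappa)m_j/\beta_j$ for $j\ge1$. Hence $c_j=\kappa s_j/(1+\kappa)$ is negative and gives \eqref{rS}. Moreover,
\begin{equation}\label{rpos}
(1+\kappa)\,r=1+\kappa S_y+\kappa\sum_j\frac{m_j}{(z-\beta_j)^2}.
\end{equation}
So $r>0$ at the roots of $\chi_{y\pm1}$, and also at $z=1$, where $S_y\ge0$. It follows that $r$ has $n+1$ simple zeros in $(0,1)$: one between each pair of consecutive poles, and one between the largest pole and $1$.

The new $\theta$'s are read off from \eqref{dtheta}. The function $r\theta_{y+1}$ has positive residues at the old poles and at $0$. The function $r/\theta_y$ has negative residues at the roots of $\chi_{y-1}$. This gives strict interlacing, and so (A).

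The new $S_y$ is $S_y/r^2$, and $\kappa z^{\kappa-1}S_y/r^2=(z^\kappa/r)'$ has no residue in $(0,1)$. At the levels $y\pm1$, the function in (B) is multiplied by $z^{-\kappa}r$. Its derivative $-\kappa z^{-\kappa-1}S_y$ vanishes at the roots of $\chi_{y\pm1}$, so the residues at these double poles remain zero. \qed

\subsection{Cauchy matrices}

Let $\alpha$ run over the poles of $\theta_y$ and $\beta$ over its zeros, and write
\[
\theta_y=\sum_\alpha\frac{b_\alpha}{z-\alpha},\qquad
\frac1{\theta_y}=z-c-\sum_\beta\frac{a_\beta}{z-\beta},\qquad a_\beta,b_\alpha>0 .
\]
Define a square matrix $O_y$, with one extra row $*$, by
\[
O_y(*,\alpha)=\sqrt{b_\alpha},\qquad O_y(\beta,\alpha)=\frac{\sqrt{a_\beta b_\alpha}}{\beta-\alpha}.
\]
At $z=\alpha$ the function $1/\theta_y$ vanishes and has derivative $1/b_\alpha$. So column $\alpha$ is a unit eigenvector, with eigenvalue $\alpha$, of the symmetric matrix on the right of
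\begin{equation}\label{arrow}
O_y\diag(\alpha)\,O_y^T=\begin{pmatrix}c&-\sqrt a^{\,T}\\-\sqrt a&\diag(\beta)\end{pmatrix}.
\end{equation}
This proves \eqref{arrow} and shows that $O_y$ is orthogonal. From now on we multiply the column of $p_{y,k}$ and the row of $p_{y-1,k}$ by $\epsilon_{y,k}$. This does not change the lower right block of \eqref{arrow}.

We define matrices $G_y$, with rows indexed by the roots of $\chi_y$ and columns by $\N$, recursively from right to left. For large $y$ the matrix $G_y$ has no rows. Given $G_y$, form $F_y$ by adding a row for each of the poles $0$ and $1$ that $\theta_y$ has. The row of the pole $1$ is zero. The row of the pole $0$ is $e_k^T$ if $y$ carries the $k$-th one of $\sigma$ from the right. Then set
\begin{equation}\label{rec}
\begin{pmatrix}V(y,\cdot)\\G_{y-1}\end{pmatrix}=O_yF_y .
\end{equation}
By induction $F_yF_y^T=\diag(1-\alpha)$. From \eqref{arrow} and orthogonality we get
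\begin{equation}\label{GG}
G_yG_y^T=1-p_y,\qquad V^T1_{>y}V+G_y^TG_y=1_{[n_y+y_-]} .
\end{equation}
In particular $V^TV=1$.

\begin{proposition}\label{prop:discrete}
For every allowed sequence of gates and every finite $X\subset\Z_{\le0}$, the probability of going from $X$ to $Y$ is $\E(\det V_{Y,\hat X})^2$.
\end{proposition}

By Cauchy--Binet and \eqref{GG}, the proposition implies for the discrete process
\begin{equation}\label{dD}
\langle(1+\omega)^{R_y}\rangle_{\rm step}=\det(1+\omega V^T1_{>y}V)=(1+\omega)^{y_-}\prod_{k=1}^{n_y}(1+\omega p_{y,k}).
\end{equation}
Consequently \eqref{dtheta} is related to this generating function exactly as in \eqref{theta}.

\subsection{The exchange relation}

Proposition \ref{prop:discrete} rests on the following identity. Let $r=1+\sum_{j=0}^nc_j/(z-\beta_j)$ be any rational function with $n+1$ simple poles and with simple zeros $\tilde\beta_0,\dots,\tilde\beta_n$. Put
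\[
S=r-\frac z\kappa r',\qquad m_j=-\lim_{z\to\beta_j}(z-\beta_j)^2S,\qquad
\tilde m_j=-\lim_{z\to\tilde\beta_j}(z-\tilde\beta_j)^2\frac{S}{r^2}.
\]
Let $x_1,\dots,x_d$ be zeros of $S$, listed with at most their multiplicity, at which $r_i=r(x_i)$ is finite and nonzero. With $Q=\prod_i(z-x_i)$, define
\[
Z_k[Q]=\sum_{|K|=k}\Delta(\beta_K)^4\prod_{j\in K}\frac{m_j}{Q(\beta_j)^2},\qquad
\tilde Z_k[Q]=\prod_{i=1}^dr_i\sum_{|K|=k}\Delta(\tilde\beta_K)^4\prod_{j\in K}\frac{\tilde m_j}{Q(\tilde\beta_j)^2},
\]
where $K\subset\{0,\dots,n\}$.

\begin{lemma}\label{lem:exchange}
If $|d-2k|\le1$, then $(1+\kappa)\tilde Z_k=Z_k+\kappa Z_{d-k}$.
\end{lemma}

\noindent{\it Proof.}
We have $m_j=-c_j\beta_j/\kappa$, and \eqref{rpos} holds with $S$ in place of $S_y$. For nonzero $\beta_j$ and small $c_j$, the $2n+2$ zeros of $S$ are simple, being asymptotic to $\beta_j\pm\sqrt{m_j}$. They are therefore simple for generic $(\beta,c)$, and by continuity we may assume that the $x_i$ are distinct.

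Consider the skew form $\Omega(f,g)=\sum_jm_j\,(fg'-f'g)(\beta_j)$, and put $g_i=z^{i-1}/Q$. De Bruijn's identity \cite{dB} and the confluent Vandermonde determinant give
\[
\Pf\bigl[\Omega(g_i,g_l)\bigr]_{i,l\le2k}
=\sum_{|K|=k}\det\bigl[g_i(\beta_j),\,g_i'(\beta_j)\bigr]_{i\le2k,\,j\in K}\prod_{j\in K}m_j=Z_k .
\]
The functions $g_1,\dots,g_d$ are obtained from $f_i=1/(z-x_i)$ by a matrix $A$ that depends only on $Q$. For $i\ne l$,
\begin{equation}\label{Omega}
\Omega(f_i,f_l)=-\frac1\kappa\sum_j\Res_{z=\beta_j}\frac{(x_i-x_l)\,z\,r(z)}{(z-x_i)^2(z-x_l)^2}
=\frac{r_i+r_l}{x_i-x_l}-\frac{r_i-r_l}{\kappa}\,\frac{x_i+x_l}{(x_i-x_l)^2}.
\end{equation}
For the second equality we took the residues at $x_i$ and $x_l$ instead, and used $(zr)'(x_i)=(1+\kappa)r_i$.

The substitution $(r,\kappa)\to(1/r,-\kappa)$ turns $S$ into $S/r^2$, and so turns $\Omega$ into the form $\tilde\Omega$ built from $\tilde\beta$ and $\tilde m$. By \eqref{Omega},
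\[
r_ir_l\,\tilde\Omega(f_i,f_l)=\Omega(f_i,f_l).
\]
For $d=2k$ this gives $\tilde Z_k=Z_k$, as required.

Now let $d=2k+1$. For $u\in\mathbb C^d$ define the linear functional
\[
\ell(u)=\det A\;\Pf\begin{pmatrix}\Omega(f_i,f_l)&u\\-u^T&0\end{pmatrix}.
\]
The vector $A(1,\dots,1)^T$ has entries $\lim_{z\to\infty}zg_i=1_{i=d}$, so $Z_k=\ell(1,\dots,1)$. Since $g_{d+1}-1$ lies in the span of the $f_i$, we have $Z_{k+1}=\ell(u)$, where by \eqref{rpos}
\[
u_i=\Omega(f_i,1)=\sum_j\frac{m_j}{(x_i-\beta_j)^2}=\frac{(1+\kappa)r_i-1}{\kappa}.
\]
Apply the same formulas to $(1/r,-\kappa)$, and multiply row and column $i$ by $r_i$. This gives $\tilde Z_k=\ell\bigl((r_i)_i\bigr)$ and $\tilde Z_{k+1}=\ell\bigl(((r_i+\kappa-1)/\kappa)_i\bigr)$. The two remaining claims follow from
\[
(1+\kappa)r_i=1+\kappa u_i,\qquad (1+\kappa)\frac{r_i+\kappa-1}\kappa=u_i+\kappa .\qquad\qed
\]

\medskip
\noindent{\it Proof of Proposition \ref{prop:discrete}.}
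Let $I$ be a set of poles of $\theta_y$ and $J$ a set of zeros, with $|I|-|J|\in\{0,1\}$. Consider the minor of $O_y$ with columns $I$ and rows $J$ or $\{*\}\cup J$. By Cauchy's determinant formula its square is
\[
w_y(I,J)=\prod_{\alpha\in I}b_\alpha\prod_{\beta\in J}a_\beta\;\frac{\Delta(I)^2\Delta(J)^2}{\prod_{\alpha\in I,\beta\in J}(\alpha-\beta)^2}.
\]
Call $y$ \emph{loaded} if it carries the $k$-th one of $\sigma$ for some $k\in\hat X$. For a set $J_y$ of roots of $\chi_y$, put $J_y^+=J_y\cup\{0\}$ if $y$ is loaded and $J_y^+=J_y$ otherwise. By \eqref{rec} and Cauchy--Binet, $\det V_{Y,\hat X}$ is a signed sum of products of such minors, over the sequences $(J_y)$ with $|J_y^+|-|J_{y-1}|=1_Y(y)$. Identify roots with their indices. The term of $(J_y)$ then carries the sign $\prod_y\prod_{k\in J_y\triangle J_{y-1}}\epsilon_{y,k}$, and distinct sequences give orthogonal signs. Hence
\begin{equation}\label{chain}
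\E(\det V_{Y,\hat X})^2=\sum_{(J_y)}\prod_yw_y(J_y^+,J_{y-1}).
\end{equation}

Before any gate is applied, this equals $1_{Y=X}$. A gate at $y$ changes only the factors $w_{y+1}$ and $w_y$. Fix $I=J_{y+1}$ and $J=J_{y-1}$, and put $\eta=1_Y(y+1)$ and $\eta'=1_Y(y)$. Let $W(\eta,\eta')$ and $\tilde W(\eta,\eta')$ be the sums of $w_{y+1}w_y$ over $J_y$, before and after the gate. It suffices to show that
\begin{equation}\label{goal}
(1+\kappa)\tilde W(\eta,\eta')=W(\eta,\eta')+\kappa W(\eta',\eta).
\end{equation}
Take $r$ from Lemma \ref{lem:update}. With the residues of $\theta_{y+1}$ and $1/\theta_y$ taken before the gate, put
\[
Q=\prod_{\alpha\in I}(z-\alpha)\prod_{\gamma\in J}(z-\gamma),\qquad
\Gamma=\Delta(I)^2\Delta(J)^2\prod_{\alpha\in I}b_\alpha\prod_{\gamma\in J}a_\gamma .
\]
The gate multiplies $b_\alpha$ by $r(\alpha)$ and $a_\gamma$ by $r(\gamma)$. At a root of $\chi_y$, the product of the coefficient $a$ in $w_{y+1}$ and the coefficient $b$ in $w_y$ is $m_j$ before the gate and $\tilde m_j$ after it. Also $m_0=0$.

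\emph{The moving one of $\sigma$ is not loaded.} With $k=|I|-\eta$ we have $W=\Gamma Z_k[Q]$ and $\tilde W=\Gamma\tilde Z_k[Q]$. Since $d-k=|I|-\eta'$, \eqref{goal} is Lemma \ref{lem:exchange}.

\emph{The moving one is loaded.} Put $k=|I|+1-\eta$, so that $d+1-k=|I|+1-\eta'$. Let $b_0$ and $\tilde b_0$ be the residues at $0$ of $\theta_y$ and $r\theta_{y+1}$. Then $b_0/\tilde b_0=\lim_{z\to0}S_y/r=(1+\kappa)/\kappa$. With $\Gamma'=\Gamma\,\tilde b_0\prod_{\alpha\in I}\alpha^2$, the definition of $w$ gives
\begin{align}
\frac W{\Gamma'}&=\frac{1+\kappa}{\kappa\,Q(0)^2}\sum_{K\subset[n],\,|K|=k-1}\Delta(\beta_K)^4\prod_{j\in K}\frac{\beta_j^2\,m_j}{Q(\beta_j)^2},\label{Wold}\\
\frac{\tilde W}{\Gamma'}&=\prod_{i=1}^dr_i\sum_{|K|=k}\Delta(\tilde\beta_K)^4\prod_{j\in K}\frac{\tilde m_j}{\tilde\beta_j^2\,Q(\tilde\beta_j)^2}.\label{Wnew}
\end{align}
Move the pole $\beta_0$ of $r$ from $0$ to a small $s\neq0$, keeping the $c_j$ fixed. The roots of $Q$ move continuously to those of a polynomial $Q_s$. Since
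\[
sS(s\zeta)\to\frac{c_0}\kappa\,\frac{(1+\kappa)\zeta-\kappa}{(\zeta-1)^2}\qquad(s\to0),
\]
$S$ acquires a further zero $x_0\sim\kappa s/(1+\kappa)$. At this zero,
\[
r(x_0)\sim-\frac{(1+\kappa)c_0}{s},\qquad \frac{m_0}{(s-x_0)^2\,r(x_0)}\to\frac{1+\kappa}\kappa .
\]
Apply Lemma \ref{lem:exchange} to $(z-x_0)Q_s$, divide by $r(x_0)$, and let $s\to0$. In $Z_k/r(x_0)$ only the sets containing the index $0$ survive, and the limit is \eqref{Wold}. The limit of $\tilde Z_k/r(x_0)$ is \eqref{Wnew}. This proves \eqref{goal}. \qed

\section{The continuous time limit}\label{sec:limit}

Take $\kappa=t/M$. For $1\le i,j\le M$, apply a gate at $y=j-i$ at time $t(i+j)/2M$. This sequence is allowed: the gate $(i,j)$ moves the $i$-th one of $\sigma$ past the $j$-th zero. We mark the resulting objects with a superscript $M$.

As $M\to\infty$, the exchange times on any finite set of bonds converge to independent rate one Poisson processes on $[0,t]$. In the limit there are almost surely bonds without exchanges arbitrarily far out on both sides. So the transition probabilities and the law of $R_y$ converge to those of the SEP. Since $R_y-y_-$ is dominated by a binomial variable of mean $t$, we also have $D^M_y\to D_y$ locally uniformly.

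\subsection{Eigenvalues and Cauchy matrices}

\noindent{\it Proof of Proposition \ref{prop:kernel}\,(a).}
The first display in Appendix B of \cite{IMS} shows that, with $s_0=s_n$,
\[
\Tr K_{y,t}^n=\int_{[0,t]^n}\prod_{i=1}^n\Bigl(\oint\xi^{|y|-1}e^{s_{i-1}\xi+s_i/\xi-2s_i}d\xi\Bigr)ds_i .
\]
Hence $K_{y,t}$ has the same Fredholm determinant as the positive kernel
\[
\mathcal K(s,s')=e^{-s-s'}\sum_{j\ge0}\frac{(ss')^{j+|y|/2}}{j!\,(j+|y|)!}\qquad\text{on }L^2(0,t).
\]
Truncating the series shows that $p_{y,k}$ decays faster than exponentially in $k$. Simplicity follows by Kellogg's argument \cite{Kellogg}. By Cauchy--Binet, $\det[\mathcal K(s_i,s'_l)]>0$ for increasing $n$-tuples in $(0,t)$. By the Perron--Frobenius theorem, the top eigenvalue $p_{y,1}\cdots p_{y,n}$ of $\Lambda^n\mathcal K$ is then positive and simple. So $p_{y,n}>p_{y,n+1}>0$ for all $n$.

By \eqref{dD} and Hurwitz's theorem, $p^M_{y,k}\to p_{y,k}$. Thus $p_{y,1}\le1$, and the inequality is strict because $D_{|y|}(-1)=\mathbb P[R_{|y|}=0]>0$.

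Integrate the function in (B) over a small circle and let $M\to\infty$. This shows that $z^{-1}(D_{y-1}D_{y+1}/D_y^2)(-1/z)$ has no simple pole in $(0,1)$. Suppose that $p$ is an eigenvalue at two levels $y-1$ and $y$. There is a largest such $y$, because $\sum_kp_{y,k}=\langle R_y\rangle_{\rm step}\to0$ as $y\to+\infty$. For that $y$ the function has a simple pole at $p$, a contradiction.

So $a_{y,j}$ and $b_{y,k}$ are nonzero. They are positive, being limits of their discrete analogues. For $y\ge1$ the largest pole of $\theta_y^M$ is $1$, so (A) gives $p_{y-1,k}>p_{y,k}$, that is,
\begin{equation}\label{diagpos}
C_y(k,k)>0\qquad(y\ge1).
\end{equation}

Let $v_y^M$ and $C_y^M$ be the parts of $O_y^M$ in the columns $p^M_{y,k}$, padded with zeros. Their entries converge to \eqref{vC}. Passing to the limit in the partial fraction expansion gives
\[
\frac1{\theta_y(z)}=z-c-\sum_j\frac{a_{y,j}}{z-p_{y-1,j}}-\frac{a_*}{z}
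\]
for some $a_*\ge0$. For $\omega>0$ we have $0<D_y\le D_{y-1}$. Hence $1/\theta_y$ is bounded as $z\uparrow0$, and $a_*=0$. Differentiating at $p_{y,k}$ gives $v_y(k)^2+\|C_ye_k\|^2=1$. The orthonormal columns $(v^M_y(k),C^M_ye_k)$ therefore converge in norm, and their limits are orthonormal. \qed

\medskip
The last step also shows that $C^M_y\to C_y$ and $(v_y^M)^T\to v_y^T$ strongly.

\subsection{The boundary condition at infinity}

The vector $e_k$ enters the recursion \eqref{rec} at the site $M+1-k$. So for fixed $y$ and $k$ and large $M$,
\begin{equation}\label{recM}
G^M_{y-1}e_k=C^M_yG^M_ye_k,\qquad V^M(y,k)=(v^M_y)^TG^M_ye_k .
\end{equation}
We must show that this vector changes little on its way from there down to a large fixed level.

For $d=(d_1<\dots<d_n)$ with $d_1\ge0$, let $h_y(d)$ be the probability that the SEP started from $\{-d_1,\dots,-d_n\}$ has all its particles in $(y,\infty)$ at time $t$. Put $d^0=(0,\dots,n-1)$. The next lemma is proved in Appendix \ref{app:h}.

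\begin{lemma}\label{lem:h}
Fix $n$ and $d$. As $y\to+\infty$,
\[
\sum_{d'\ne d^0}h_y(d')=O(1/y)\,h_y(d^0),\qquad
\frac{h_y(d)}{\prod_ih_y(d_i)}\sim\Delta(d)\Bigl(\frac t{y^2}\Bigr)^{n(n-1)/2},
\]
where the sum is over $n$-tuples.
\end{lemma}

\begin{lemma}\label{lem:entrance}
For each $k$ there is a constant $c$ such that, for all $L\ge1$,
\[
\liminf_{M\to\infty}\E\,G_L^M(k,k)^2\ge1-\frac cL,\qquad \prod_{y>L}C_y(k,k)^2\ge1-\frac{4c}L .
\]
\end{lemma}

\noindent{\it Proof.}
Write $p=p^M_L$. By \eqref{GG}, the first $n_L$ columns of $G^M_L$ form $(1-p)^{1/2}W$ with $W$ orthogonal, and $(V^M)^T1_{>L}V^M=W^TpW$ on these coordinates. For $|J|=n$ put $p_J=\prod_{j\in J}p_j$ and $q_J=\E(\det W_{J,[n]})^2$, so that $\sum_Jq_J=1$. By Proposition \ref{prop:discrete},
\[
h:=h^M_L(d^0)=\sum_Jp_Jq_J\le p_{[n]} .
\]
Therefore $\sum_Jp_J-h\ge p_{[n]}(1-q_{[n]})\ge h\,(1-q_{[n]})$. As $M\to\infty$, $\sum_Jp_J$ tends to $\langle\binom{R_L}n\rangle_{\rm step}$, which equals $\sum_dh_L(d)$ by the construction with clocks. Lemma \ref{lem:h} now gives $\limsup_M(1-q_{[n]})=O(1/L)$.

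Put $\delta_n=(\det W_{[n],[n]})^2$. Hadamard's inequality gives $\sum_{j\le k}W(j,k)^2\ge\delta_k$. For $A=W_{[k-1],[k-1]}$ and $u=W_{[k-1],\{k\}}$ we have $AA^T\le1-uu^T$, so $\delta_{k-1}\le1-\|u\|^2$. Hence $W(k,k)^2\ge\delta_k+\delta_{k-1}-1$. Since $p_{L,k}\le\langle R_L\rangle_{\rm step}=O(1/L)$, the first claim follows.

Let $B_y(j,l)=C_y(j,l)^2$ and $\pi_{L,L'}=B_{L+1}\cdots B_{L'}$. These matrices have row and column sums at most one, and $\pi_{L,L'}(j,l)=\E\,(C_{L+1}\cdots C_{L'})(j,l)^2$. Averaging over the signs in \eqref{recM} gives
\[
\E G^M_L(k,k)^2=\sum_l\pi^M_{L,L'}(k,l)\,\E G^M_{L'}(l,k)^2\le\pi^M_{L,L'}(k,k)+1-\E G^M_{L'}(k,k)^2 .
\]
Letting $M\to\infty$, we find $\pi_{L,L'}(k,k)\ge1-2c/L$ for all $L'\ge L$. So $\pi_{L,L'}(k,l)\le2c/L$ for $l\ne k$. Decomposing at the first exit from $k$,
\[
\pi_{L,L'}(k,k)=\prod_{L<y\le L'}B_y(k,k)+\sum_{L<y\le L'}\sum_{l\ne k}\pi_{L,y-1}(k,l)\,B_y(l,k)\prod_{y<y'\le L'}B_{y'}(k,k).
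\]
The exit probabilities sum to at most one, so the double sum is at most $2c/L$. This gives the second claim. \qed

\subsection{Transition probabilities}

The matrices $C_y$ are independent contractions, and $\E C_y$ is the diagonal part of $C_y$. By \eqref{diagpos} and Lemma \ref{lem:entrance},
\[
\E\|C_{L+1}\cdots C_{L'}e_k-e_k\|^2\le2-2\prod_{L<y\le L'}C_y(k,k)=O(1/L).
\]
Thus $G_ye_k:=\lim_LC_{y+1}\cdots C_Le_k$ exists in mean square and defines a contraction $G_y$. It satisfies $G_{y-1}=C_yG_y$. The limit \eqref{V} exists and equals $v_y^TG_ye_k$.

For any sign $s$ and large $M$, \eqref{recM} gives
\[
\|sG^M_ye_k-G_ye_k\|\le\|sG^M_Le_k-e_k\|+\|(C^M_{y+1}\cdots C^M_L-C_{y+1}\cdots C_L)e_k\|+\|e_k-G_Le_k\| .
\]
Minimize over $s$, let $M\to\infty$, and then let $L\to\infty$. By Lemma \ref{lem:entrance} the minimum tends to zero in probability. Together with \eqref{recM}, this shows that for each $y_0$ there are random signs $s^M_k$ with
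\begin{equation}\label{conv}
s_k^MG^M_ye_k\to G_ye_k,\qquad s^M_kV^M(y,k)\to V(y,k)\qquad(y\le y_0)
\end{equation}
in probability.

\medskip
\noindent{\it Proof of Theorem \ref{thm:trans}.}
Squared minors are bounded by one and do not depend on the signs of the columns. So Proposition \ref{prop:discrete} and \eqref{conv} give the first equality in \eqref{trans}.

For $L\ge\max Y$, let $V^{(L)}$ be the expression under the limit in \eqref{V}. The expansion used for \eqref{chain} shows that the sequences with $J_y=\hat X$ for all $y\ge L$ contribute
\[
\E(\det V^{(L)}_{Y,\hat X})^2\prod_{y>L}w_y(\hat X,\hat X)
\]
to the series. A contraction $A$ satisfies $(\det A)^2\ge1-\Tr(1-A^TA)$. Hence $1\ge w_y(\hat X,\hat X)\ge1-\sum_{k\in\hat X}(1-C_y(k,k)^2)$. By Lemma \ref{lem:entrance} the product tends to one as $L\to\infty$, which gives the second equality. \qed

\section{The projection $\Pi$}\label{sec:proj}

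\noindent{\it Proof of Proposition \ref{prop:kernel}\,(b).}
By part (a), $\|G_yf\|^2=\|G_{y-1}f\|^2+(Vf)(y)^2$ for real $f$. Since $\|G_yf\|\le\|f\|$, $V$ is a contraction. Theorem \ref{thm:trans} with one particle gives $\E\|Ve_k\|^2=1$. So $V$ is almost surely an isometry. This forces $\|G_yf\|\to0$ as $y\to-\infty$, and therefore
\begin{equation}\label{VG}
V^T1_{\le y}V=G_y^TG_y .
\end{equation}

From \eqref{GG} and \eqref{conv} we get $G_yG_y^T\le1-p_y$. We claim that equality holds. As a limit of the $\theta_y^M$, $\theta_y$ has the form $\int(z-p)^{-1}d\mu(p)$, where $\mu$ is a probability measure on $[0,1]$ with an atom $b_{y,j}$ at each $p_{y,j}$. Expanding \eqref{theta} at infinity gives $\int(1-p)\,d\mu=\langle\eta_y(t)\rangle_{\rm step}$. The signs in $v_y$ are independent of $G_y$. By Theorem \ref{thm:trans},
\[
\sum_jb_{y,j}\,\E(G_yG_y^T)(j,j)=\sum_k\E V(y,k)^2=\langle\eta_y(t)\rangle_{\rm step}\ge\sum_jb_{y,j}(1-p_{y,j}).
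\]
So the nonnegative operator $1-p_y-G_yG_y^T$ has zero diagonal almost surely, and it vanishes. Formula \eqref{Pi} now follows from $\Pi(y,y')=v_y^TC_{y+1}\cdots C_{y'}G_{y'}G_{y'}^Tv_{y'}$. \qed

\medskip
\noindent{\it Proof of Proposition \ref{prop:kernel}\,(c).}
This is the standard decomposition of a pair of projections \cite{Halmos}. By \eqref{VG} and $G_yG_y^T=1-p_y$, the compression of $1_{\le y}$ to the range of $\Pi$ is diagonalizable. Its nonzero eigenvalues are the $1-p_{y,k}$, and they are simple. If $u_k$ is the eigenvector, let $H_k$ be spanned by $u_k$ and $1_{\le y}u_k$. These planes have the stated properties, and the two projections commute on their orthogonal complement.

Let $\nu_\pm(y)$ be the multiplicities of the eigenvalues $\pm1$ of $\Pi-1_{\le y}$. Then
\[
\sum_{x>y}\Pi(x,x)=\nu_+(y)+\sum_kp_{y,k},\qquad \sum_{x\le y}\bigl(1-\Pi(x,x)\bigr)=\nu_-(y)+\sum_kp_{y,k}.
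\]
The expectations of the left hand sides are the mean numbers of particles in $(y,\infty)$ and of holes in $(-\infty,y]$ for the step initial condition. These numbers are $R_y$ and $R_y+y$. By \eqref{Dy}, $\E\nu_+=y_-$ and $\E\nu_-=y_+$. So $\nu_+=0$ for $y\ge0$ and $\nu_-=0$ for $y\le0$. The display also shows that $\nu_--\nu_+$ increases by exactly one when $y$ does. Hence $\nu_+=y_-$ and $\nu_-=y_+$. \qed

\appendix
\section{Asymptotics of $h_y$}\label{app:h}

We prove Lemma \ref{lem:h}. Theorem 3.1 of Tracy and Widom \cite{TW} gives the law of the leftmost of $n$ particles. Specialized to unit rates and summed over the positions in $(y,\infty)$, it reads
\[
h_y(d)=\oint\cdots\oint\prod_{i<j}\frac{\xi_i-\xi_j}{1+\xi_i\xi_j-2\xi_j}\prod_{i=1}^n\frac{\xi_i^{y+d_i}e^{t(\xi_i+1/\xi_i-2)}}{1-\xi_i}\,d\xi_i ,
\]
with small circles around the origin as contours. Expand
\[
\prod_{i<j}\frac1{1+\xi_i\xi_j-2\xi_j}\prod_i\frac{e^{t\xi_i}}{1-\xi_i}=\sum_{\alpha\in\Z_{\ge0}^n}c_\alpha\xi^\alpha,
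\qquad c_0=1,\quad|c_\alpha|\le C^{|\alpha|},
\]
where $|\alpha|=\sum_i\alpha_i$. For integers $l_i\ge0$,
\[
\oint\cdots\oint\prod_{i<j}(\xi_i-\xi_j)\prod_i\xi_i^{l_i}e^{t/\xi_i}d\xi_i
=\det\Bigl[\frac{t^{l_i+n-j+1}}{(l_i+n-j+1)!}\Bigr]
=t^{n(n+1)/2}\Delta(l)\prod_i\frac{t^{l_i}}{(l_i+n)!},
\]
with $\Delta(l)=\prod_{i<j}(l_j-l_i)$. Put $A_n=e^{-2nt}\,t^{ny+n(n+1)/2}/((y+n)!)^n$. Then
\[
h_y(d)=A_n\sum_\alpha c_\alpha\,\Delta(d+\alpha)\prod_i\frac{t^{d_i+\alpha_i}\,(y+n)!}{(y+n+d_i+\alpha_i)!}.
\]
Each term of the sum is at most $(C'/y)^{|d|+|\alpha|}$ in absolute value, with $C'$ depending only on $n$ and $t$. So for large $y$ we have $h_y(d)\le2A_n(C'/y)^{|d|}$ uniformly in $d$, while $h_y(d)\sim A_n\Delta(d)(t/y)^{|d|}$ for fixed $d$. The first claim follows because $d^0$ is the only minimizer of $|d|$. The second follows from $A_n/A_1^n\sim(t/y^2)^{n(n-1)/2}$. \qed

\section{Proof of Proposition \ref{prop:nogo}}\label{app:nogo}

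Suppose that $T$ exists. For $\rho$ supported on the positive sites, $N(0,t)$ counts the particles that end in $\Z_{\le0}$. Compare the coefficients of $\prod_i\rho_{y+1+d_i}$ on both sides, and reflect the lattice. This shows that $h_y(d)$ is the principal minor of $T/(e^\lambda-1)$ on the sites $y+1+d_i$.

Restrict to $d_i\in\{0,1,2,4\}$ and divide each row by its diagonal entry. By Lemma \ref{lem:h} we obtain matrices $A=A(y)$ with unit diagonal such that, with $\delta=t/y^2\to0$,
\[
\det A_{S,S}\sim\Delta(S)\,\delta^{|S|(|S|-1)/2},\qquad S\subset\{0,1,2,4\}.
\]
Since $A_{0j}A_{j0}\to1$, we may conjugate by a diagonal matrix so that $A_{0j}=1$. For $i,j\in\{1,2,4\}$ put $m_{ij}=(A_{ij}-A_{i0})/\delta$. For $S\subset\{1,2,4\}$, the principal minor of $A$ on $S\cup\{0\}$ equals $\delta^{|S|}\det m_{S,S}$. Hence
\[
m_{ii}\to i,\qquad m_{ij}m_{ji}\to ij,\qquad\det m\to0 .
\]
Now $A_{ij}=1-\delta m_{ii}+\delta m_{ij}$, and $(1-A_{ij}A_{ji})/\delta\to j-i$ for $i<j$. So the two numbers $m_{ij}(1-\delta m_{jj})$ and $m_{ji}(1-\delta m_{ii})$ have sum tending to $2i$ and product tending to $ij$. Along a subsequence, $m_{ij}$ and $m_{ji}$ therefore converge to complex conjugates of modulus $\sqrt{ij}$ and arguments $\pm\arccos\sqrt{i/j}$. For the pairs $(1,2)$, $(2,4)$, $(1,4)$ these angles are $\pi/4$, $\pi/4$, $\pi/3$. It follows that
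\[
\det m\to16\Bigl(\cos\bigl(\pm\tfrac\pi4\pm\tfrac\pi4\pm\tfrac\pi3\bigr)-1\Bigr)\ne0,
\]
a contradiction. \qed

\end{document}
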